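# Attractor Capacity and the Gardner Bound with Errors in Threshold-Linear Associative Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gardner bound for threshold-linear networks counts errorless fixed points, whereas Hebbian learning produces attractors with errors. We treat both differences rigorously. In highly diluted networks the capacity for attractors, optimized over all weights, is exactly the Gardner capacity at gain $1/\sqrt f$, where $f$ is the fraction of active units. We also bound the capacity at any retrieval error $D$, and find the optimal trade-off exactly as $f\to0$. A one-shot local rule attains this optimum, even for faithful retrieval of graded rates. The covariance rule attains at most a fraction $(1-D)^2$ of it.

## I. Introduction

How much storage capacity is lost when a synapse learns only from the two units it connects? The usual test compares a Hebbian rule [1,2] with the optimum over all weights, computed by Gardner's method [3]. With binary units the Hebbian rule falls well short, unless the patterns are very sparse [4]. Schönsberg, Roudi and Treves [5] made the comparison for threshold-linear (TL) units. They obtained the Gardner capacity by a replica calculation. They found that Hebbian learning in highly diluted networks [6] approaches it, and can exceed it by retrieving a sparser version of each pattern.

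The two capacities in that comparison measure different things. First, the Gardner calculation ignores whether the fixed points attract. Cohen and Lengyel [7] recently found that, in fully connected networks with minimum-norm weights, stability is lost before fixed points disappear. Their theory is an approximate one for dense patterns, with sparse patterns treated numerically, and it concerns that one choice of weights. It leaves open what the best weights can do.

Second, the Gardner calculation forbids errors. The capacity of TL units with errors was left open in [5]. Related problems have been studied with replicas [8,9]. For Gaussian inputs there are rigorous outer bounds [10] and a variational formula for the spherical perceptron [11]. These do not cover sparse, non-Gaussian inputs, and do not give an explicit optimum for a learning rule to be measured against.

Here we determine the capacity for attractors at every coding level, and the capacity with errors in the sparse limit. The first result lowers the benchmark of [5], and the second raises it. We then show that a small change to the Hebbian rule makes it optimal for sparse patterns. All proofs are in the Supplemental Material.

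## II. Model Description

Each of $N$ units receives input from $C$ others, chosen at random. There are $p=\lfloor\alpha C\rfloor$ patterns, whose entries $\eta_i^\mu\ge0$ are independent copies of a variable $\eta$. We assume that $\eta$ takes finitely many values, as do the binary, ternary, quaternary and spike-count distributions of [5]. We write
$$f=\Pr(\eta>0)\in(0,1),\qquad d_1=\langle\eta\rangle,\qquad d_2=\langle\eta^2\rangle,\qquad d_3=d_2-d_1^2 .$$
An average over active entries is denoted $\langle\cdot\rangle_+$, and $z$ is a standard normal variable. The dynamics is
$$v_i(t+1)=\Big[\sum_jW_{ij}v_j(t)-\vartheta_i-b(t)\Big]^+. \tag{1}$$
The uniform inhibition $b(t)$ keeps the mean activity constant in time. It is a limiting form of the global feedback used in [5,6]. The *gain* of unit $i$ is $(\sum_jW_{ij}^2)^{1/2}$, which is the parameter $g$ of [5].

High dilution means $N\to\infty$ with $\ln N\ll C=N^{o(1)}$. Statements about the network hold with probability tending to one. Statements about time $t$ hold for each fixed $t$, up to terms that vanish as $N\to\infty$.

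A pattern is *stored* if it is a fixed point of Eq. (1) with $b=0$ and with its silent units strictly below threshold. A *cue* is a state $v_i(0)=\eta_i^\mu+\delta_i(0)$. Here $\delta_i(0)$ is a bounded, zero-mean function of $\eta_i^\mu$ and of noise drawn independently for each unit. A stored pattern is *linearly stable* if, for every cue, the linearized dynamics makes the mean square of $\delta(t)=v(t)-\eta^\mu$ decay exponentially, with constants independent of $N$.

## III. Gardner Analysis: fixed points and attractors

With $Dz=dz\,e^{-z^2/2}/\sqrt{2\pi}$, define
$$\frac1{\alpha_G(g)}=\min_x\Big\{f(1+x^2)+\frac{2xd_1}{g\sqrt{d_3}}+\frac{d_2}{g^2d_3}+(1-f)\int_x^\infty Dz\,(z-x)^2\Big\}. \tag{2}$$
This is the formula of [5], provided the moments in the numerators of their Eq. (3) are read as averages over active entries. The function $\alpha_G$ is continuous and strictly increasing. The benchmark used in [5] is $\alpha_G(\infty)$.

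**Theorem 1.** Let $\alpha_S=\alpha_G(1/\sqrt f)$, that is,
$$\frac1{\alpha_S}=\min_x\Big\{f+f\Big\langle\Big(x+\eta\sqrt{f/d_3}\Big)^2\Big\rangle_++(1-f)\int_x^\infty Dz\,(z-x)^2\Big\}. \tag{3}$$

(a) Weights of gain at most $g$ that store all patterns exist if $\alpha<\alpha_G(g)$, and do not exist if $\alpha>\alpha_G(g)$.

(b) If $\alpha<\alpha_S$, there are weights that store all patterns as linearly stable fixed points with finite basins. Precisely, there are $s_0>0$, $\lambda<1$ and $K$, independent of $N$, such that every cue with $\langle\delta(0)^4\rangle\le s_0^4$ has mean square error at most $K\lambda^t$ under Eq. (1).

(c) If $\alpha>\alpha_S$, there is $\lambda>1$ with the following property. For any weights and thresholds that store all patterns, all but $o(p)$ patterns are linearly unstable: independent perturbations $\delta_i(0)=\pm1$ reach a mean square of at least $(f/3)\lambda^t$ under the linearized dynamics.

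Part (a) makes the calculation of [5] rigorous. Parts (b) and (c) identify $\alpha_S$ as the capacity for attractors. In (c) the weights are unrestricted: they may be unbounded, concentrated on a few inputs, and dependent on the whole network.

The mechanism is that only active units transmit small errors, so a network of gain $g$ multiplies their variance by $fg^2$ per step. This is the familiar criterion for chaos in random networks [12]. The theorem shows that no structure in the weights can evade it, and that learning need not introduce any other instability.

The correction to the benchmark can be large. For binary patterns at $f=1/2$, Eq. (3) has its minimum at $x\approx-0.63$ and gives $\alpha_S\approx0.70$, against $\alpha_G(\infty)\approx1.44$. In the sparse limit, where $f\to0$ with the distribution of active entries fixed, both capacities are asymptotic to
$$\alpha_0=\frac1{2f\ln(1/f)} .$$

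## IV. Gardner Analysis: retrieval with errors

Following [8], consider one unit with targets $\eta^\mu$. Its inputs $x_j^\mu$ are independent copies of a bounded, nonconstant variable, and are independent of the targets. They may be the stored rates or a recoding of them, such as a sparsified one. The relative error is
$$D=\frac1{pd_2}\sum_\mu\big([w\cdot x^\mu-\vartheta]^+-\eta^\mu\big)^2 .$$
Let $D_{\rm opt}(\alpha)$ be the expected minimum of $D$ over $\vartheta$ and $\|w\|\le g$, with $C\to\infty$ and then $g\to\infty$. Either the upper or the lower limit in $C$ may be taken. Define
$$\psi(h,\eta)=\min\{([h]^+-\eta)^2,\eta_{\max}^2\},\qquad \Psi_k(h,\eta)=\min_u\{\psi(h+u,\eta)+ku^2\},$$
$$\Gamma(g)=\inf_{0\le\sigma\le g}\ \sup_{k>0}\Big\{\inf_\theta\big\langle\Psi_k(\sigma z-\theta,\eta)\big\rangle-\frac{k\sigma^2}\alpha\Big\}. \tag{4}$$

For $0<r\le1$, let $\zeta$ be the pattern obtained by keeping the largest fraction $r$ of the active entries and setting the rest to zero. Ties are broken by independent random tags. The error made by this sparsification is
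$$D_*(r)=\langle(\eta-\zeta)^2\rangle/d_2 .$$
It does not depend on $f$, and we denote its inverse by $r(D)$.

**Theorem 2.** (a) For every $f$ and $\alpha$, $D_{\rm opt}(\alpha)\ge\Gamma(\infty)/d_2$.

(b) In the sparse limit, at load $\alpha=A\alpha_0$ with $A$ fixed, $D_{\rm opt}\to D_*(\min\{1,1/A\})$. Equivalently, the optimal capacity at error $0<D<1$ is
$$\alpha_c(D)\sim\frac1{2\,r(D)\,f\ln(1/f)}. \tag{5}$$

Tolerating errors therefore multiplies the Gardner capacity by exactly $1/r(D)$. No use of the error allowance is better, at leading order, than discarding the weakest responses and reproducing the others. Eq. (4) has the replica-symmetric form of [8,9], and we do not claim that it is tight at finite $f$.

## V. Comparison with a Hebbian Rule

Consider one-shot rules
$$W_{ij}=\frac1C\sum_\mu F_i^\mu G_j^\mu, \tag{6}$$
where $F_i^\mu$ and $G_i^\mu$ are centered functions of $\eta_i^\mu$ and its tag. Nonlinear rules of this form have been studied, for example, in [13]. We set $\vartheta_i=\bar v\sum_jW_{ij}$, where $\bar v$ is the conserved mean activity. The recurrent retrieval states of every such rule obey the bound of Theorem 2(a), as shown in Sect. G. Unlike the errorless bound, it cannot be surpassed by Hebbian learning.

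It can, however, be reached. Take
$$F=(\Lambda+\zeta)\mathbf 1_{\zeta>0}-\big\langle(\Lambda+\zeta)\mathbf 1_{\zeta>0}\big\rangle,\qquad G=\frac{\zeta-\langle\zeta\rangle}{\operatorname{Var}\zeta}. \tag{7}$$

**Theorem 3.** Let $\alpha=A\alpha_0$, in the sparse limit.

(a) If $Ar<1$, there are $\Lambda$ and $e_0>0$, independent of $f$, such that rule (7) has the following property. From any cue for $\zeta$ with $\langle(v(0)-\zeta)^2\rangle\le e_0\langle\zeta^2\rangle$, the dynamics (1) gives
$$\lim_{f\to0}\limsup_{t\to\infty}\frac{\langle(v(t)-\zeta)^2\rangle}{\langle\zeta^2\rangle}=0 .$$
The error relative to the original pattern thus tends to $D_*(r)$, and the rule attains Eq. (5).

(b) Suppose that the covariance rule $F=G=\eta-d_1$ has a stationary retrieval state whose error, after the best rescaling of the output, tends to $D<1$. Then $A\,r(D)\le(1-D)^2$.

With $r=1$, part (a) reaches the errorless Gardner capacity with asymptotically exact graded rates and no sparsification. The offset $\Lambda$ lifts all active units equally above the noise, and the threshold then subtracts it.

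Part (b) changes the reading of the quaternary example of [5], in which the covariance rule exceeds the errorless bound. Its active levels are $2/9$, $5/9$ and $20/9$, with relative frequencies $2/3$, $4/15$ and $1/15$. Keeping only the top level gives $D=7/27$ and $r=1/15$. At this error the optimal capacity is $15\alpha_0$. Rule (7) attains it, whereas the covariance rule reaches at most $(20/27)^2\approx55\%$ of it.

## VI. Discussion

The benchmark appropriate to a learning rule depends on what the rule is asked to deliver. For exact attractors in a highly diluted network it is Eq. (3). For sparse patterns retrieved with errors it is Eq. (5), and there one-shot local learning loses nothing at leading order. The shortfall of the covariance rule comes from its linear dependence on the postsynaptic rate.

These results have limits. Theorem 1 does not address full connectivity, and its converse concerns linear stability. Theorem 2 assumes random inputs, so it does not cover schemes in which presynaptic units coordinate their errors with the targets. Eq. (5) is asymptotic in $\ln(1/f)$, and may be a poor numerical guide at cortical coding levels. The exact trade-off at finite $f$ remains open.

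---

# Supplemental Material

## A. Tools and conventions

The letters $K$ and $c$ denote positive constants independent of $C$. "With overwhelming probability" (w.o.p.) means with probability at least $1-e^{-cC}$. Since $C\gg\ln N$, such events hold at all units simultaneously. We put $\tau=C^{-2/5}$ and
$$\mathcal D_g=\{w:\|w\|_2\le g,\ \|w\|_\infty\le\tau\}.$$

We use three standard facts about independent, centered, unit-variance sub-Gaussian entries [14].

- A matrix with $C$ columns and $O(C)$ rows has norm at most $K\sqrt C$, w.o.p.
- If its entries are identically distributed and it has at most $(1-c)C$ rows, its smallest singular value is at least $c'\sqrt C$, w.o.p.
- For a vector $x\in\mathbb R^C$ and a fixed projector $P$ of rank at least $cC$, $\|Px\|^2\ge\frac12\operatorname{rank}P$, w.o.p.

We also use Gordon's inequality [15], which was applied to Gardner's problem by Stojnic [16]. Let $Z$ be a standard Gaussian matrix, $z,z'$ independent standard Gaussian vectors, and $s$ continuous. For $(a,a')$ and $b$ ranging over compact sets,
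$$\Pr\Big(\min_{a,a'}\max_b\,[b\cdot Za+s(a,a',b)]<y\Big)\le2\Pr\Big(\min_{a,a'}\max_b\,[\|a\|\,z\cdot b+\|b\|\,z'\cdot a+s(a,a',b)]\le y\Big). \tag{S1}$$

The next lemma is an instance of Lindeberg's method for optimization problems [17].

**Lemma 1.** Let $x_j^\mu\in\mathbb R^n$ be independent, uniformly bounded and centered, with identity covariance, and put $h^\mu(w)=\sum_jw_jx_j^\mu$. Let $\psi_\mu$ be functions into a fixed finite-dimensional space, uniformly bounded together with three derivatives. They may be random, if independent of each other and of $x$. For smooth $\Phi$, let
$$\mathcal M=\min_{w\in\mathcal D_g}\Phi\Big(\frac1p\sum_\mu\psi_\mu(h^\mu(w))\Big).$$
Then for each $\epsilon>0$, w.o.p., $\mathcal M$ is within $\epsilon$ of its expectation for Gaussian $x$. The constants depend on the $\psi_\mu$ only through their bounds.

*Proof.* Changing one pattern changes $\mathcal M$ by $O(1/p)$, so McDiarmid's inequality gives concentration. It remains to compare expectations.

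Replace $\mathcal D_g$ by an $\epsilon$-net of at most $(1+2g/\epsilon)^C$ points. By the norm bound this changes either expectation by $O(\epsilon)$. Next replace the minimum by $-(\beta p)^{-1}\ln\sum_we^{-\beta p\Phi}$, at a cost $O(\beta^{-1}\ln(1+2g/\epsilon))$.

Third derivatives of this function with respect to one $x_j^\mu$ are at most $K_\beta\tau^3/p$. Exchanging the $pC$ vectors for Gaussian ones, one at a time, therefore costs $O(K_\beta C\tau^3)=O(K_\beta C^{-1/5})$. Let $C\to\infty$, then $\beta\to\infty$, then $\epsilon\to0$. ∎

*Reduction to a tree.* All out-degrees are at most $2C$, and the ancestry of a unit to depth $t$ is a tree except with probability $O(C^{2t}/N)$. The weights constructed in Sects. E and G depend only on a unit and its inputs, and are bounded by powers of $C$. For these weights, $t$ steps amplify perturbations by at most $C^{O(t)}$, and averages over units have variance $C^{O(t)}/N$. The slope of the mean activity with respect to $b$ is minus the active fraction, which is at least $C^{-O(t)}$.

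We may therefore replace $b(t)$ by its deterministic value on the tree, replace network averages by expectations, and ignore events of probability $e^{-cC}$. The resulting errors vanish, for all $p$ patterns at once.

## B. Derivation of the bound for arbitrary weights

Center and normalize the inputs of one unit, absorbing their mean into the threshold. Call the resulting $p\times C$ matrix $X$, and let
$$Q(w)=\sum_j\min(w_j^2,\tau^2).$$
A bound on $Q$ leaves a few weights entirely free, which is what Theorem 1(c) requires.

**Lemma 2.** For each $g$ and $\epsilon>0$, w.o.p., all $\theta$ and all $w$ with $Q(w)\le g^2$ satisfy
$$\frac1p\sum_\mu\psi\big((Xw)_\mu-\theta,\eta^\mu\big)\ge\Gamma(g)-\epsilon .$$

*Proof.* **Small weights.** Fix shifts $\ell_\mu$ and put $\psi_\mu(h)=\psi(h+\ell_\mu,\eta^\mu)$. We first bound $\min_{w\in\mathcal D_g}\sum_\mu\psi_\mu((Xw)_\mu)$.

Suppose that $X$ is Gaussian. Apply Eq. (S1) to
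$$\min_{w,h}\max_\lambda\Big\{\lambda\cdot(Xw-h)+\sum_\mu\psi_\mu(h_\mu)\Big\},$$
with $\|w\|\le g$ and $\|h\|,\|\lambda\|\le K\sqrt p$. For large $K$ this is, w.o.p., a lower bound on the desired minimum, as one sees by taking $h=Xw$. With $\sigma=\|w\|$, the auxiliary problem is at least
$$\min_{\sigma\le g,\;h}\Big\{K\sqrt p\,\big[\|h-\sigma z\|-\sigma\|z'\|\big]^++\sum_\mu\psi_\mu(h_\mu)\Big\}.$$
Since $K\sqrt p$ is a Lipschitz constant of the sum, this is at least $\min_{\sigma\le g}H(\sigma)$, where
$$H(\sigma)=\min_{\|u\|\le\sigma\|z'\|}\sum_\mu\psi_\mu(\sigma z_\mu+u_\mu).$$
For every $k>0$,
$$H(\sigma)\ge\sum_\mu\Psi_k(\sigma z_\mu+\ell_\mu,\eta^\mu)-k\sigma^2\|z'\|^2 .$$
The summands are bounded and independent, each with mean at least $\inf_\theta\langle\Psi_k(\sigma z-\theta,\eta)\rangle$. Also $\|z'\|^2/p\to1/\alpha$, and $H/p$ is w.o.p. $K$-Lipschitz in $\sigma$. Using a finite grid of $\sigma$, with a nearly optimal $k$ at each point, we get $\min_\sigma H/p\ge\Gamma(g)-o(1)$ in probability, uniformly in $\ell$.

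The function $\psi$ is a uniform limit of smooth functions with bounded derivatives. Lemma 1 therefore transfers the bound to the true $X$, w.o.p. and uniformly in $\ell$.

**Large weights.** If $Q(w)\le g^2$, the set $J=\{j:|w_j|>\tau\}$ has at most $g^2C^{4/5}$ elements, and the remaining weights form a vector $w^\circ\in\mathcal D_g$. There are $e^{o(C)}$ possible sets $J$. Fix one, condition on the columns $X_J$, and put $\ell=X_Jw_J-\theta\mathbf 1$.

Round each $\ell_\mu$ to a multiple of $\epsilon$ and clip it to $[-R,R]$. Recall that $\psi$ is constant in $h$ for $h\le0$ and for $h\ge2\eta_{\max}$. The loss thus changes by $O(\epsilon)$, except on rows with $|(Xw^\circ)_\mu|>R-2\eta_{\max}$. By the norm bound these form a fraction $O(R^{-2})$.

The rounded vector is determined by the position of $(w_J,\theta)$ relative to $O(p)$ hyperplanes. It therefore takes at most $(Kp)^{|J|+1}=e^{o(C)}$ values. This family is independent of the targets and of the other columns. Apply the first part to each of its members and take a union bound. ∎

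Since $Q(w)\le\|w\|^2$ and $\psi$ is at most the squared error, Theorem 2(a) follows.

For the rest of this section, and in Sects. C–E, rescale the activities so that $d_3=1$. Let $S_\eta=\{\eta\}$ for $\eta>0$, and $S_0=(-\infty,0]$. Eq. (2) then reads
$$\frac{g^2}{\alpha_G(g)}=\min_\theta\big\langle\operatorname{dist}^2(gz-\theta,S_\eta)\big\rangle. \tag{S2}$$
The braces in Eq. (2) are jointly convex in $(x,1/g)$, so $1/\alpha_G$ is convex in $1/g$. Its slope at $1/g=0$ is $2x_0d_1$, where $fx_0=(1-f)\langle[z-x_0]^+\rangle$. As $x_0>0$, $\alpha_G$ is strictly increasing.

Suppose that $\alpha>\alpha_G(g)$. As $k\downarrow0$, $\Psi_k/k$ increases to $\operatorname{dist}^2(\cdot,S_\eta)$. The averages converge uniformly on compact sets of $\theta$, by Dini's theorem, and are of order $1/k$ as $|\theta|\to\infty$. Hence, for $0<\sigma\le g$,
$$\frac1k\inf_\theta\langle\Psi_k(\sigma z-\theta,\eta)\rangle\to\frac{\sigma^2}{\alpha_G(\sigma)}>\frac{\sigma^2}{\alpha}.$$
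At $\sigma=0$ the limit is also positive, since $0<f<1$. The supremum in Eq. (4) is thus positive on $[0,g]$. It is lower semicontinuous in $\sigma$, so $\Gamma(g)>0$.

Exact storage has zero loss. Lemma 2 therefore gives, w.o.p.,
$$\alpha>\alpha_G(g)\quad\Longrightarrow\quad Q(w)>g^2\ \text{ for every }w\text{ that stores all patterns}. \tag{S3}$$
This proves the negative half of Theorem 1(a).

## C. Instability above $\alpha_S$

Choose $g$ with $\alpha>\alpha_G(g)$ and $\lambda=fg^2>1$. By Eq. (S3), for any storing weights and every unit $i$ there are numbers
$$0\le a_{ij}\le\min(W_{ij}^2,\tau^2),\qquad\sum_ja_{ij}=g^2 .$$
Write $\mathbf 1_j^\mu$ for the indicator of $\eta_j^\mu>0$, and define
$$u_i^\mu(0)=1,\qquad u_i^\mu(t+1)=\frac1\lambda\sum_ja_{ij}\mathbf 1_j^\mu u_j^\mu(t).$$
Then
$$u_i^\mu(t+1)-1=\frac1\lambda\sum_ja_{ij}\mathbf 1_j^\mu\big(u_j^\mu(t)-1\big)+\frac1\lambda\sum_ja_{ij}(\mathbf 1_j^\mu-f).$$
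Take Euclidean norms over $\mu$. The first term is at most $f^{-1}\max_j\|u_j(t)-1\|$. The second is at most $K\sqrt C\,\tau$, by the norm bound for the matrix $(\mathbf 1_j^\mu-f)$ and because $\|a_i\|_2\le g\tau$. By induction,
$$\max_i\|u_i(t)-1\|\le K_tC^{1/10}.$$
Each unit thus has $u_i^\mu(t)\ge1/2$ for all but $O(C^{1/5})$ patterns. Consequently, for all but $o(p)$ patterns, this inequality holds at all but $o(N)$ units.

Fix such a pattern. Without inhibition its Jacobian is $T=\operatorname{diag}(\mathbf 1^\mu)W$. Let $i$ be an active unit whose ancestry is a tree. Each entry of the row $\rho_i$ of $T^t$ is then a product along a single path, so
$$\|\rho_i\|^2\ge\lambda^tu_i^\mu(t).$$

Inhibition changes $T$ by a matrix of rank at most one. It therefore changes the rows of $T^t$ by vectors in a space $V$ of dimension at most $t$. Each coordinate lies in the support of at most $(2C)^t$ rows. Applying the Cauchy–Schwarz inequality on these supports, for an orthonormal basis of $V$, gives
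$$\sum_{i:\rho_i\ne0}\frac{\|P_V\rho_i\|^2}{\|\rho_i\|^2}\le t(2C)^t=o(N).$$
All but $o(N)$ rows thus keep their norm, up to a factor $1-o(1)$.

For independent signs $\delta_i(0)$, the expected value of $\|\delta(t)\|^2$ is the sum of the squared row norms. This is at least $(f/2-o(1))N\lambda^t$, which proves Theorem 1(c). ∎

## D. Construction of weights below the bound

Let $\chi_0=\eta-d_1,\chi_1,\dots,\chi_{n-1}$ be an orthonormal basis of the centered functions of $\eta$. For one unit put
$$h_k^\mu(w)=\sum_jw_j\chi_k(\eta_j^\mu).$$
Let $\mathbf X$ be the $np\times C$ matrix of the map $w\mapsto h$, and $X$ its block $k=0$. The targets $y_\mu$ are now deterministic, with frequencies tending to $\Pr(\eta)$. Let $I_y=\{\mu:y_\mu=y\}$, and let $I$ be the set of active targets.

**Lemma 3.** Let $\alpha<\alpha_G(g)$. There are $\theta$ and $\kappa>0$ with the following property. For each $\epsilon>0$ there is $M$ such that, w.o.p., some $w$ satisfies:

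1. $\|w\|_2\le g$ and $\|w\|_4\le\epsilon$;
2. $h_0^\mu=y_\mu+\theta$ on $I$, and $h_0^\mu\le\theta-\kappa$ off $I$;
3. $|h_k^\mu|\le M-\kappa$ for all $\mu$ and $k\ge1$;
4. $|p^{-1}\sum_{\mu\in I_y}h_k^\mu|\le\epsilon$ for all $y>0$ and $k\ge1$.

Conditions 1 and 2 complete Theorem 1(a). The others will control the dynamics.

*Proof.* Let $\mathcal S_\kappa$ be the set of $h$ satisfying conditions 2 and 3. It is a product of one convex set for each pattern. Take $g_0<g$ with $\alpha<\alpha_G(g_0)$, and let $\theta$ be the minimizer in Eq. (S2) at $g_0$.

**Gaussian inputs.** Let $\mathcal K\subset\mathbb R^p$ be defined by condition 2 with margin $2\kappa$, and let $s$ be its support function. By separation, $Xw\in\mathcal K$ has a solution with $\|w\|\le g_0$ if
$$\min_\lambda\max_{\|w\|\le g_0}\{\lambda\cdot Xw+s(\lambda)\}\ge0 .$$
Here $\lambda$ runs over unit vectors that are nonnegative off $I$. The auxiliary problem in Eq. (S1) is at least $g_0\|z'\|-\operatorname{dist}(-g_0z,\mathcal K)$. For small $\kappa$, Eq. (S2) makes this positive with probability tending to one.

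The minimum-norm solution has a rotation-invariant law, so it lies in $\mathcal D_{g_0}$ with probability tending to one. It is independent of the blocks $k\ge1$. Its fields $h_k^\mu$, $k\ge1$, are therefore independent centered Gaussians of variance at most $g_0^2$.

**True inputs, approximate solution.** Fix a small $\epsilon_1$. Take $M$ so large that, in the Gaussian solution, fewer than $\epsilon_1p/2$ patterns violate their factor of $\mathcal S_{2\kappa}$. Apply Lemma 1 with $\Phi$ the sum of squares of the averages of the following functions:

- a smooth indicator, equal to $0$ on that factor and to $1$ at distance at least $\epsilon_1$ from it;
- for each $y>0$ and $k\ge1$, the function $\mathbf 1_{y_\mu=y}T_M(h_k^\mu)$, where $T_M$ is smooth, odd and bounded, equals the identity on $[-M,M]$, and satisfies $|T_M(h)|\le|h|$.

W.o.p. we obtain $w\in\mathcal D_{g_0}$ and a set $B$ of $\lceil\epsilon_1p\rceil$ patterns such that
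$$\operatorname{dist}(h^\mu,\text{ its factor of }\mathcal S_{2\kappa})\le\epsilon_1\quad(\mu\notin B),\qquad\Big|\frac1p\sum_{\mu\in I_y\setminus B}h_k^\mu\Big|\le K\sqrt{\epsilon_1}. \tag{S4}$$
The last estimate uses $\|\mathbf X\|\le K\sqrt C$ and the Cauchy–Schwarz inequality on $B$.

**The excluded patterns.** For every $B$ of this size, let $w_B$ be the minimum-norm element of $\mathcal D_{g_0}$ satisfying Eq. (S4), if there is one. It does not depend on the inputs of the patterns in $B$. Given $w_B$, their fields are independent and satisfy $\langle e^{c|h^\mu|^2}\rangle\le2$. An exponential Markov bound and a union over $B$ show that, w.o.p.,
$$\sum_{\mu\in B}|h^\mu(w_B)|^2\le K\epsilon_1\ln(1/\epsilon_1)\,p\qquad\text{for all such }B .$$
For a suitable $B$, then, $\mathbf Xw_B+e\in\mathcal S_{2\kappa}$ for some $e$ with $\|e\|\le\epsilon_2\sqrt p$. Here $\epsilon_2=K\sqrt{\epsilon_1\ln(1/\epsilon_1)}$, and $K$ is independent of $M$.

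**Exact solution.** We first show that there is $\beta>0$ such that, w.o.p.,
$$\|\mathbf X^{\!\top}\lambda\|\ge c\sqrt C\,\|\lambda\| \tag{S5}$$
whenever $\lambda$ is supported on the equality coordinates together with the coordinates of any set $B'$ of at most $\beta p$ patterns.

Write $\lambda=\lambda_1+\lambda_2$, with $\lambda_2$ the part on $B'$. Eq. (2) implies $\alpha f<1$. The projector $P$ orthogonal to the rows $X_{I\setminus B'}$ thus has rank at least $cC$, and it is independent of the patterns in $B'$. For a fixed unit vector $\lambda_2$, the third fact of Sect. A gives $\|P\mathbf X^{\!\top}\lambda_2\|\ge c\sqrt C$ w.o.p. For small $\beta$ this survives a union over $B'$ and over a net of $\lambda_2$. Hence
$$\|\mathbf X^{\!\top}\lambda\|\ge c\sqrt C\|\lambda_2\|.$$
The singular-value bound for $X_I$ also gives
$$\|\mathbf X^{\!\top}\lambda\|\ge c\sqrt C\|\lambda_1\|-K\sqrt C\|\lambda_2\|.$$
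Together these prove Eq. (S5).

We now seek $w'$ with $\|w'\|\le\varrho$ such that $\mathbf Xw'-e$ vanishes on the equality coordinates and has entries at most $\kappa$ in magnitude elsewhere. By separation, $w'$ exists if every unit vector $\lambda$ satisfies
$$\varrho\|\mathbf X^{\!\top}\lambda\|+\kappa\|\lambda_{\rm in}\|_1\ge\epsilon_2\sqrt p,$$
where $\lambda_{\rm in}$ is its part on the inequality coordinates.

Suppose the second term alone does not suffice. Then $\lambda_{\rm in}$ has norm at most $\epsilon_2/(\kappa\sqrt\beta)$ outside its $\beta p$ largest coordinates. For small $\epsilon_2$, Eq. (S5) and the norm bound give $\|\mathbf X^{\!\top}\lambda\|\ge c\sqrt C/2$. Thus $\varrho=K\epsilon_2$ suffices.

The vector $w=w_B+w'$ satisfies conditions 2 and 3. Moreover
$$\|w\|_2\le g_0+K\epsilon_2,\qquad\|w\|_4\le\sqrt{\tau g_0}+K\epsilon_2,$$
and the averages in condition 4 are $O(\epsilon_2)$. Taking $\epsilon_1$ small finishes the proof. ∎

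## E. Basins of attraction below $\alpha_S$

Choose $g$ with $fg^2<1$ and $\alpha<\alpha_G(g)$, and choose $\epsilon_0>0$ with $(1+\epsilon_0)\alpha<\alpha_G(g)$.

**The weights.** Each unit adds private dummy patterns to its training table, until it has exactly $\lceil(1+\epsilon_0)p\Pr(y)\rceil$ targets at each level $y$. This is possible w.o.p. The dummy inputs are fresh independent copies of $\eta$. The unit takes the minimum-norm vector satisfying the convex conditions of Lemma 3 for this table, and sets $\vartheta_i=\theta+d_1\sum_jW_{ij}$. All patterns are then stored.

The padding has the following consequence on the tree. *Given all pattern entries of a unit, the law of its error $\delta(t)$ during retrieval of pattern $\mu$ depends only on its entry in that pattern.*

This is true at $t=0$. Suppose it holds at time $t$. Given the table of unit $i$, the errors of its inputs are independent, with laws determined by row $\mu$. The table has a fixed composition and independent, identically distributed input rows, and the weights are invariant under permutations of the rows. The claim follows at time $t+1$. By the same symmetry, an expectation at level $y$ equals the expectation of the average over $I_y$.

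**Decomposition of the error.** Write $\delta=\varphi(\eta)+\tilde\delta$, with $\varphi(\eta)=\langle\delta\mid\eta\rangle$. Since the mean activity is conserved, $\varphi=m\chi_0+\sum_{k\ge1}m_k\chi_k$. Define
$$s_1=\|\varphi\|_2,\qquad s_2=\|\tilde\delta\|_2,\qquad s_3=\|\delta\|_4,$$
with norms taken under the single-unit law. The net input to a unit is
$$(1+m)h_0-\theta+U-b,\qquad U=\sum_{k\ge1}m_kh_k+\sum_jw_j\tilde\delta_j .$$
Below, $K$ is independent of $\epsilon$ and $M$, while $O(\cdot)$ may depend on them. For active levels $y$,
$$|\langle U\mid y\rangle|\le K\epsilon s_1,\qquad\langle U^2\mid y\rangle\le Ks_1^2+(1+\epsilon)g^2s_2^2, \tag{S6}$$
and over all levels
$$\|U\|_4\le K(Ms_1+s_2+\epsilon s_3). \tag{S7}$$

The first estimate is condition 4. In the second, the two parts of $U$ are uncorrelated, and the first part is controlled by $\|\mathbf X\|\le K\sqrt C$. For the other part, w.o.p. each input takes each level $y'$ on a fraction at most $(1+\epsilon)\Pr(y')$ of $I_y$. Eq. (S7) follows from conditions 1 and 3 and the inequality
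$$\Big\langle\Big(\sum_jw_j\tilde\delta_j\Big)^4\Big\rangle\le3\Big(\sum_jw_j^2\langle\tilde\delta_j^2\rangle\Big)^2+\sum_jw_j^4\langle\tilde\delta_j^4\rangle,$$
applied conditionally on the table.

**One step.** For $m>-1$, condition 2 gives the next error as
$$\delta'=\mathbf 1_{\eta>0}\big[m(\eta+\theta)+U-b\big]+R,\qquad0\le R\le K\min(Y,Y^2),$$
where $Y=|m|+|U|+|b|$. Indeed, $R$ is nonzero only when the change in input exceeds the margin $\kappa$ or the smallest active rate.

The inhibition solves $\langle\delta'\rangle=0$, and this mean is decreasing in $b$. For small $s_3$ it changes sign within an interval $|b|=O(s_3)$. Hence $\|R\|_2=O(s_3^2)$ and
$$b=m(\langle\eta\rangle_++\theta)+\langle U\rangle_++O(s_3^2).$$
The leading part of the new $\varphi$ is therefore $m\mathbf 1_{\eta>0}(\eta-\langle\eta\rangle_+)$. Its norm is $|m|\sqrt\gamma$, where
$$\gamma=\frac{d_2-d_1^2/f}{d_2-d_1^2}<1 .$$
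Using Eqs. (S6) and (S7), we obtain
$$\begin{aligned}
s_1'&\le(\sqrt\gamma+K\epsilon)\,s_1+O(s_3^2),\\
s_2'&\le Ks_1+g\sqrt{f(1+\epsilon)}\;s_2+O(s_3^2),\\
s_3'&\le KMs_1+Ks_2+K\epsilon\,s_3+O(s_3^2).
\end{aligned}$$

The linear part is triangular, and for small $\epsilon$ its diagonal entries are all below one. Some positive combination of $s_1,s_2,s_3$ therefore contracts by a fixed factor at every step, once $s_3$ is initially small enough. No constant depends on $C$. For the linearized dynamics the same inequalities hold with $R=0$ and no quadratic terms. This proves Theorem 1(b). ∎

## F. Derivation of the sparse limit

Restore the original scale of $\eta$, and put $L=\ln(1/f)$.

In Eq. (2), for $g\ge1/\sqrt f$, the contribution of active entries is $f[1+\langle(x+O(1))^2\rangle_+]$. The integral is $O(f)$ at $x=\sqrt{2L}$, and is much larger than $fL$ for $x\le(1-\epsilon)\sqrt{2L}$. This gives $\alpha_S\sim\alpha_G(\infty)\sim\alpha_0$.

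We next prove the lower bound in Theorem 2(b). It is trivial for $A\le1$, so let $A>1$. Put $r=1/A$, and let $\eta_*$ be the smallest level kept in $\zeta$. For $\sigma>0$ choose $k$ with $k\sigma^2=\eta_*^2/(2L)$. Then $k\sigma^2/\alpha=fr\eta_*^2$, and
$$\Psi_k(\sigma z-\theta,\eta)=\min_u\Big\{\psi(\sigma(z+u)-\theta,\eta)+\frac{\eta_*^2u^2}{2L}\Big\}.$$
Fix a small $\epsilon$ and set $x=(\theta+\epsilon)/\sigma$. The output exceeds $\epsilon$ exactly when $z+u>x$. There are two cases.

- *Suppose $x\ge(1-\epsilon)\sqrt{2L}$.* An active entry has $z\le\epsilon\sqrt{2L}$ with probability $1-o(1)$. Then either its output is at most $\epsilon$, or $u\ge(1-2\epsilon)\sqrt{2L}$. Its cost is at least $\min\{(\eta-\epsilon)^2,(1-2\epsilon)^2\eta_*^2\}$.
- *Suppose $x<(1-\epsilon)\sqrt{2L}$.* A silent entry has $z\ge(1-\epsilon/2)\sqrt{2L}$ with probability $f^{(1-\epsilon/2)^2+o(1)}\gg f$. Then either its output exceeds $\epsilon$, or $|u|\ge(\epsilon/2)\sqrt{2L}$. Its cost is at least $\epsilon^2\min\{1,\eta_*^2/4\}$.

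Uniformly in $\sigma$ and $\theta$, therefore,
$$\langle\Psi_k\rangle\ge f\big[\langle\min(\eta^2,\eta_*^2)\rangle_+-o(1)\big].$$
For $\sigma=0$, letting $k\to\infty$ leaves a constant output. Its cost is at least $(1-f)\epsilon^2$ or at least $f\langle(\eta-\epsilon)^2\rangle_+$, so the same bound holds. Consequently
$$\frac{\Gamma(\infty)}{d_2}\ge\frac{\langle\min(\eta^2,\eta_*^2)\rangle_+-r\eta_*^2}{\langle\eta^2\rangle_+}-o(1)=D_*(r)-o(1).$$
The matching upper bound is proved in the next section.

## G. One-shot rules

**Retrieval equations.** For rule (6), as $C\to\infty$, the law of a unit's activity obeys
$$v(t+1)=[m_tF+\sigma_tz-b_t]^+,\qquad m_t=\langle Gv(t)\rangle,\qquad\sigma_t^2=\alpha\langle F^2\rangle\langle G^2\rangle\operatorname{Var}v(t). \tag{S8}$$
This is the usual recursion for diluted networks [2,6]. In [6] the mean activity is not subtracted, so $\langle v^2\rangle$ replaces the variance. We include a proof.

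Let pattern 1 be cued. Assume inductively that $v_j(t)$ has all moments bounded in $C$. Assume also that its law, given all entries and tags of unit $j$, converges in probability to a law that depends only on those of pattern 1. With $\tilde v=v-\bar v$, the input to unit $i$ before inhibition is
$$F_i^1\,\frac1C\sum_jG_j^1\tilde v_j+\frac1{\sqrt C}\sum_jY_j,\qquad Y_j=\frac{\tilde v_j}{\sqrt C}\sum_{\nu>1}F_i^\nu G_j^\nu .$$
The first term tends to $m_tF_i^1$.

Given the entries and tags of unit $i$, the $Y_j$ are independent and identically distributed. By symmetry among the uncued patterns, the conditional mean of the second term is
$$\Big(\frac1{\sqrt{p-1}}\sum_{\nu>1}F_i^\nu\Big)\Big\langle\frac{\tilde v_j}{\sqrt{p-1}}\sum_{\nu>1}G_j^\nu\Big\rangle .$$
The first factor has bounded moments. The second tends to zero, because the induction hypothesis makes $\tilde v_j$ asymptotically independent of the uncued entries. For the same reason, the conditional variance tends to $\sigma_t^2$. Lyapunov's central limit theorem and Rosenthal's moment inequality complete the induction.

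The net input in Eq. (S8) is $\sigma z+u-b$, with $u=mF$. By the Cauchy–Schwarz inequality, $\langle u^2\rangle\le\sigma^2/\alpha$. For every $k$, then,
$$\langle(v-\eta)^2\rangle\ge\langle\Psi_k(\sigma z-b,\eta)\rangle-k\sigma^2/\alpha .$$
Every such retrieval state therefore has $D\ge\Gamma(\infty)/d_2$.

**Upper bound in Theorem 2(b).** Take $r\le1$ with $Ar<1$, and $F$ as in Eq. (7). Use the weights $w_j=C^{-1}\sum_\mu F^\mu X_{\mu j}$, whose squared norm tends to the finite value $\alpha\langle F^2\rangle$. The calculation above, with a suitable fixed threshold, gives the output
$$[(\Lambda+\zeta)\mathbf 1_{\zeta>0}+\sigma z-\Lambda]^+,\qquad\sigma^2\le\frac{Ar(\Lambda+\eta_{\max})^2}{2L}.$$
For $\Lambda$ large enough, $\Lambda^2/\sigma^2\ge2(1+c)L$. Entries with $\zeta=0$ then contribute $O(f^{1+c})$ to the mean square output. On the others the output is $\zeta+o(1)$, since $\sigma\to0$. Hence $D\to D_*(r)$. Letting $r$ increase to $\min\{1,1/A\}$ completes Theorem 2(b). ∎

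**Proof of Theorem 3(a).** Let $e_t=\langle(v(t)-\zeta)^2\rangle/\langle\zeta^2\rangle$, and suppose $e_t\le e_0$. Eq. (S8) gives
$$|m_t-1|\le\sqrt{e_t}+o(1),\qquad\sigma_t^2\le\frac{Ar(\Lambda+\eta_{\max})^2(1+\sqrt{e_0})^2}{2L}\,(1+o(1)).$$
Here and below, $o(1)$ vanishes as $f\to0$, uniformly in $t$.

Let $\bar\zeta=\langle\zeta\mid\zeta>0\rangle$. Absorb the constant part of $F$ into the inhibition, and write
$$b=m_t\Lambda+(m_t-1)\bar\zeta+s .$$
Take $\Lambda$ large, and then $e_0$ and $|s|$ small. Because $Ar<1$, we have $b^2/\sigma_t^2\ge2(1+c)L$. Entries with $\zeta=0$ thus contribute $o(f)$ to the first two moments of the activity. On the kept entries the output is
$$\bar\zeta+m_t(\zeta-\bar\zeta)-s+o(1),$$
whose leading part is positive.

The mean activity is $rf(\bar\zeta-s+o(1))$. It is monotone in $b$ and must equal $rf\bar\zeta$, so $s=o(1)$. It follows that
$$e_{t+1}\le\frac{\operatorname{Var}(\zeta\mid\zeta>0)}{\langle\zeta^2\mid\zeta>0\rangle}\,e_t+o(1).$$
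The coefficient is below one and independent of $f$. For small $f$ the condition $e_t\le e_0$ is preserved, and $\limsup_te_t=o(1)$. ∎

**Proof of Theorem 3(b).** A stationary state has the form $v=[m\eta+\sigma z-b]^+$. By Eq. (S8),
$$\frac{m^2}{\sigma^2}=\frac{\operatorname{corr}^2(\eta,v)}{\alpha d_3}=O(L).$$
After the best rescaling, $1-D=\langle\eta v\rangle^2/(d_2\langle v^2\rangle)$. By the Cauchy–Schwarz inequality, this is at most the share of $\langle v^2\rangle$ carried by active entries.

Put $x=b/\sigma$, and suppose $x\le(1-\epsilon)\sqrt{2L}$. The active entries then contribute $O(f\sigma^2(L+x^2))$ to $\langle v^2\rangle$, while the silent ones contribute at least $c\sigma^2(1+x^2)f^{1-\epsilon}$. This would force $D\to1$. Hence $x\ge(1-o(1))\sqrt{2L}$.

It follows that $\Pr(v>0)\to0$, and so $\operatorname{corr}^2(\eta,v)\to1-D$. Therefore
$$\frac{m^2}{\sigma^2}=(1+o(1))\frac{2L}{\eta_*^2},\qquad\text{where now}\quad\eta_*^2=\frac{A\langle\eta^2\rangle_+}{1-D}.$$
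Entries at levels below $\eta_*$ are thus silent with probability tending to one. Another use of the Cauchy–Schwarz inequality shows that the levels $\eta\ge\eta_*$ carry at least a fraction $1-D$ of $\langle\eta^2\rangle$.

The largest fraction $r(D)$ of active entries carries exactly that much, so all of these entries are at least $\eta_*$. Hence $r(D)\eta_*^2\le(1-D)\langle\eta^2\rangle_+$, which is $A\,r(D)\le(1-D)^2$. ∎
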